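# Local Connectivity of Unbranched Quadratic Julia Sets without Puzzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Jiang's theorem that an unbranched infinitely renormalizable quadratic-like map with *a priori* complex bounds has a locally connected Julia set. Puzzles, the straightening theorem and the landing of external rays are not used. Instead, the successive lifts of a loop around the Julia set are shown to converge uniformly. The proof is an induction which keeps the track of each point of the loop near a single preimage of a small Julia set.

**Contents**

0. Introduction
1. Quadratic-Like Maps and Moduli of Annuli
2. A Criterion for Local Connectivity
3. Unbranched Renormalizations and Copies of a Small Julia Set
4. The Local Connectivity of Unbranched Quadratic Julia Sets

## 0. Introduction

Consider a quadratic polynomial $z^2+c$ with connected Julia set. When the Julia set is locally connected, it is a quotient of the circle, and the dynamics on it is a quotient of angle doubling. Yoccoz proved local connectivity when all cycles are repelling and the polynomial is at most finitely renormalizable. For infinitely renormalizable polynomials it can fail (see [MI2] for both results).

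Hu and Jiang [HUJ] proved local connectivity for the Feigenbaum polynomial, and Buff [BUF] later gave another approach to that case. Jiang [JI1, Theorem 16] (see also [JI2]) proved the general theorem: *the filled-in Julia set of an unbranched infinitely renormalizable quadratic-like map with a priori complex bounds is locally connected.*

The shortest earlier proof known to us is that of Lyubich [LYU], who credits the statement to Jiang and McMullen. Like Jiang's, it rests on the theory of puzzles. One needs external rays of the original map landing at the separating fixed point of each small Julia set. One must know that the resulting puzzle pieces meet the Julia set in connected sets, and that the critical pieces shrink to the small Julia set. Connected neighborhoods are then built at the critical point, and at the other points by two further arguments, according to the behavior of the orbit.

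The proof below needs none of this. It follows the argument of Douady and Hubbard for hyperbolic polynomials (see [DH1] and [MI1, §19]), in which the lifts of a loop converge uniformly because inverse branches contract. For our maps, pullbacks of small sets need not shrink to points. We show that they shrink to points or to preimages of a small Julia set, and that this is enough.

In §1, we recall quadratic-like maps and Teichmüller's estimate for annuli. From it we derive a form of the classical shrinking lemma (compare [TAY]).

In §2, we prove a criterion for local connectivity. A three-line induction takes the place of the geometric series of the hyperbolic case. Convergence of equipotentials was used to avoid puzzles for rational maps with Siegel disks by Wang, Yang, Zhang and Zhang [WYZ], with quite different estimates.

In §3, we describe the pullbacks of a neighborhood of a small Julia set. The use of the unbranched condition to pull back an annulus univalently comes from [JI1] and [LYU].

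In §4, we verify the criterion and obtain the theorem. Here we measure contraction by pulling back an open cover, in the spirit of Haïssinsky and Pilgrim [HAP]. Of Jiang's two hypotheses, only the unbranched condition is used.

## 1. Quadratic-Like Maps and Moduli of Annuli

A *disk* is a simply connected domain in $\mathbf C$ other than $\mathbf C$. We write $B(X,r)$ for the open $r$-neighborhood of a set or point $X$, and $f^j$ for the $j$-th iterate of $f$.

**Definition 1** [DH2]. A *quadratic-like map* $(U,V,f)$ is a proper holomorphic map $f:U\to V$ of degree two between disks, where $\overline U$ is a compact subset of $V$.

We place the critical point at $0$ and put
$$c_j=f^j(0),\qquad V_j=f^{-j}(V),\qquad K=\bigcap_{j\ge0}V_j,\qquad J=\partial K .$$
The sets $K$ and $J$ are the *filled-in Julia set* and the *Julia set*. Throughout, $K$ is connected; equivalently, $0\in K$.

We use the following elementary facts. Each $V_j$ is a disk, and $\overline{V_{j+1}}$ is a compact subset of $V_j$. The set $V\setminus K$ is an annulus. The sets $K$, $\operatorname{int}K$ and $J$ are completely invariant. The map $f^j:V_j\to V$ is proper, with critical values $c_1,\dots,c_j$.

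A *branch* of $f^{-j}$ on a disk $D\subset V$ is a holomorphic map $h:D\to V_j$ with $f^j\circ h=\mathrm{id}$. It is univalent, and there are at most $2^j$ branches on $D$. If $D$ contains none of $c_1,\dots,c_j$, then each connected subset of $f^{-j}(D)$ lies in $h(D)$ for some branch $h$.

The annulus $\{1<|z|<R\}$ has modulus $\log R$. For a compact subset $E$ of a disk $D$, let $\operatorname{mod}(D,E)$ be the supremum of the moduli of the annuli in $D\setminus E$ that surround $E$. This number is positive and conformally invariant. The next theorem is the standard consequence of Teichmüller's extremal problem for annuli.

**Theorem 1** (see [AH, Chapter III]). *For each $\lambda>0$ there is a constant $M(\lambda)$ such that $\operatorname{mod}(D,E)\ge\lambda$ implies*
$$\operatorname{diam}E\le M(\lambda)\operatorname{dist}(x,\mathbf C\setminus D)\qquad\text{for all }x\in E .$$

**Lemma 1.** *For each $\lambda>0$ there is a sequence $\epsilon_j(\lambda)\to0$ with the following property. Suppose $D\subset V$ is a disk, $E\subset D$ is compact, $E\not\subset\operatorname{int}K$, and $\operatorname{mod}(D,E)\ge\lambda$. Then every branch $h$ of $f^{-j}$ on $D$, $j\geq1$, satisfies*
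$$\operatorname{diam}h(E)\le\epsilon_j(\lambda).$$

**Proof.** On the compact set $\overline U\setminus\operatorname{int}K$, the continuous functions $x\mapsto\operatorname{dist}(x,\mathbf C\setminus V_j)$ decrease to $\operatorname{dist}(x,\mathbf C\setminus K)=0$. By Dini's theorem their maxima $\delta_j$ tend to zero. The set $h(E)$ contains a point of $U\setminus\operatorname{int}K$, and $h(D)\subset V_j$. Theorem 1, applied to $h(E)\subset h(D)$, gives $\operatorname{diam}h(E)\le M(\lambda)\delta_j$. ∎

## 2. A Criterion for Local Connectivity

Let $\mathbf T=\mathbf R/\mathbf Z$. For a polynomial, the loops in the next lemma can be taken to be equipotential curves.

**Lemma 2.** *There is a continuous family of loops $\gamma_s:\mathbf T\to V\setminus K$, $s\ge0$, each winding once around $K$, such that*
$$f(\gamma_{s+1}(t))=\gamma_s(2t). \tag{1}$$
*The arcs $\Gamma_t[a,b]=\{\gamma_s(t): a\le s\le b\}$ satisfy*
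$$\sup_{t}\ \operatorname{diam}\Gamma_t[j,j+1]\to0\qquad\text{as } j\to\infty. \tag{2}$$

**Proof.** Take a loop $\gamma_0$ in $V\setminus K$ winding once around $K$. Since $f:U\setminus K\to V\setminus K$ is a double covering, $t\mapsto\gamma_0(2t)$ lifts to a loop $\gamma_1$. We have $f(z)-c_1=z^2u(z)$, where $u$ has no zero in the disk $U$. So $\gamma_1$ also winds once around $K$, and there is a homotopy $\gamma_s$, $0\le s\le1$, in the annulus $V\setminus K$. Repeated homotopy lifting extends it to all $s\ge0$ so that (1) holds.

By compactness there are $\rho>0$ and an integer $q$ such that each arc $\Gamma_t[i/q,(i+1)/q]$, $0\le i<q$, lies in a round disk $B(z,\rho)$ with $B(z,2\rho)\subset V\setminus K$. The larger disk contains no $c_j$. Hence (1) and Lemma 1 give $\operatorname{diam}\Gamma_t[j,j+1]\le q\,\epsilon_j(\log2)$. ∎

**Theorem 2.** *Suppose that for every $\epsilon>0$ there are a family $\mathcal C$ of subsets of $K$, a number $0<r<\epsilon$, and an integer $N\ge1$ such that*

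**(a)** *the members of $\mathcal C$ cover $J$ and have diameter less than $\epsilon$;*

**(b)** *if $Y\subset V_N$ is connected and $f^N(Y)\subset B(C,2r)$ for some $C\in\mathcal C$, then $Y\subset B(C',r)$ for some $C'\in\mathcal C$.*

*Then $J$ and $K$ are locally connected.*

**Proof.** Fix $\epsilon$, and let $\mathcal C$, $r$, $N$ be as above. By (1), the loop $\gamma_j$ lies in $V_j\setminus K$, so it approaches $J$ uniformly as $j\to\infty$. Using (2), choose an integer $a\ge N$ such that for all $t$,
$$\gamma_a(t)\in B(J,r)\qquad\text{and}\qquad \operatorname{diam}\Gamma_t[a-N,a]<r .$$

We claim that *for every $n\ge0$ and every $t$, the arc $\Gamma_t[a,a+nN]$ lies in $B(C,r)$ for some $C\in\mathcal C$.* For $n=0$ this follows from (a). Assume it for $n$ and all $t$. With $t'=2^Nt$, we have
$$f^N\big(\Gamma_t[a,a+(n+1)N]\big)=\Gamma_{t'}[a-N,a]\ \cup\ \Gamma_{t'}[a,a+nN].$$
The second arc on the right lies in some $B(C,r)$. The first meets the second and has diameter less than $r$. So their union lies in $B(C,2r)$, and (b) gives the claim for $n+1$.

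It follows that $|\gamma_s(t)-\gamma_{s'}(t)|<3\epsilon$ for all $s,s'\ge a$ and all $t$. Since $\epsilon$ is arbitrary, the loops $\gamma_s$ converge uniformly to a continuous map $\gamma:\mathbf T\to J$.

This map is onto. Otherwise some round disk centered at a point $x\in J$ misses $\gamma_j$ for all large $j$. Take a point $y\notin K$ in this disk. Then $\gamma_j$ winds once around $y$, as it does around $x$. But for large $j$ the loop $\gamma_j$ lies in the disk $V_j$ while $y$ does not, a contradiction.

Thus $J$ is a continuous image of the circle, and so is locally connected. For a compact metric space, local connectivity means that sufficiently close points lie in a connected subset of small diameter (see [MI1, §17] for both facts). Given two close points of $K$, join them by a straight segment. If the segment leaves $K$, replace the part between its first and last points on $J$ by a small connected subset of $J$. The result is a small connected subset of $K$. Hence $K$ is locally connected too. ∎

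## 3. Unbranched Renormalizations and Copies of a Small Julia Set

**Definition 2.** A *renormalization* of period $m\ge2$ is a quadratic-like map $(U',V',g)$, with $g=f^m|U'$ and $0\in U'$, whose filled-in Julia set $L$ is connected. We call $L$ a *small Julia set*.

We have $0\in L\subset K$ and $f^m(L)=L$. Moreover, $L$ meets $J$. Indeed, if $L\subset\operatorname{int}K$, then the iterates $f^{nm}$ are equicontinuous near $L$ by Montel's theorem. All points close to $L$ would then stay in $U'$ under these iterates, and so belong to $L$. This would make the compact set $L$ open.

**Definition 3** [JI1]. The map $f$ is *infinitely renormalizable and unbranched* if there are a number $\lambda>0$, renormalizations of periods $m_k\to\infty$ with small Julia sets $L_k$, and disks $W_k\supset L_k$ such that
$$\operatorname{mod}(W_k\setminus L_k)\ge\lambda\qquad\text{and}\qquad W_k\cap\{c_j\}_{j\ge0}=\{c_{jm_k}\}_{j\ge0}.$$

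**Remark 1.** We make two routine reductions.

First, the points $c_j$ are distinct. Otherwise $c_{m_k}$ is periodic for large $k$. Its only preimage under the $k$-th renormalization is $0$, so $0$ is periodic. Then $f^{m_k}$ has local degree at least four at $0$ as soon as $m_k$ exceeds the period, which is impossible. Consequently
$$c_j\in W_k\iff m_k\text{ divides } j,\qquad\text{and in that case } c_j\in L_k. \tag{3}$$

Second, we may assume $W_k\subset V$. The component $W_k'$ of $W_k\cap V$ containing $L_k$ is a disk satisfying (3). A path from $L_k$ to $\partial W_k'$ ends on $\partial W_k$ or on $\partial V$. So subadditivity of the modulus of path families gives
$$\operatorname{mod}(W_k'\setminus L_k)^{-1}\le\lambda^{-1}+\operatorname{mod}(V\setminus K)^{-1},$$
and we replace $W_k$ by $W_k'$ and decrease $\lambda$.

From now on $f$ satisfies Definition 3. When $k$ is fixed, we write $m$, $L$, $W$ and $(U',V',g)$ for the objects of level $k$. Let $\mathcal H_j$ be the finite set of branches of $f^{-j}$ on $W$, so that $\mathcal H_0=\{\mathrm{id}\}$. A *copy* of $L$ is a set $h(L)$ with $h\in\mathcal H_j$ for some $j\ge0$. Every copy is a compact connected subset of $K$ that meets $J$. By Lemma 1,
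$$\operatorname{diam}h(L)\le\epsilon_j(\lambda)\qquad\text{for } h\in\mathcal H_j,\ j\ge1. \tag{4}$$
Let $P$ be the closure of $\{c_j\}_{j\ge1}$.

**Lemma 3.** *For each $k$, the copies of $L_k$ cover $P$. Given $\epsilon>0$, all copies of $L_k$ have diameter less than $\epsilon$ when $k$ is large.*

**Proof.** By (3), $W$ contains none of $c_1,\dots,c_{m-1}$. For $1\le i\le m$, the connected set $f^i(L)$ is mapped into $L$ by $f^{m-i}$. It therefore lies in a copy $h(L)$ with $h\in\mathcal H_{m-i}$. Since $P\subset f(L)\cup\dots\cup f^m(L)$, the first statement follows.

Taking $i=1$ and using (4), we get $\operatorname{diam}f(L_k)\le\epsilon_{m_k-1}(\lambda)\to0$. So the sets $f(L_k)$ shrink to $c_1$. Choose $j_0\geq 1$ with $\epsilon_j(\lambda)<\epsilon$ for all $j\ge j_0$. By (4), it remains to treat $h\in\mathcal H_j$ with $j<j_0$. Then $h(L_k)$ is a connected subset of $f^{-(j+1)}(f(L_k))$. By properness, the latter set shrinks to the finite set $f^{-(j+1)}(c_1)$ as $k\to\infty$. Hence these copies also have diameter less than $\epsilon$ for large $k$. ∎

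Now fix $k$. Put
$$\Delta_n=g^{-(n+n_0)}(V'),\qquad n\geq0,$$
where $n_0$ is so large that $\overline{\Delta_0}$ is a compact subset of $W$. The disks $\Delta_n$ shrink to $L$. Since $f^{nm}:\Delta_n\to\Delta_0$ is proper, $\Delta_n$ is the component of $f^{-nm}(\Delta_0)$ containing $0$.

**Lemma 4.** *Every component of $f^{-\ell}(\Delta_0)$ has the form $h(\Delta_n)$, where $h\in\mathcal H_j$ and $j+nm=\ell$.*

**Proof.** We use induction on $\ell$; the case $\ell=0$ is trivial. Let $D=h(\Delta_n)$ be a component of $f^{-\ell}(\Delta_0)$ as in the statement. We must describe the components of $f^{-1}(D)$.

Suppose $c_1\notin h(W)$. Then $f^{-1}$ has two branches on the disk $h(W)$. Their compositions with $h$ belong to $\mathcal H_{j+1}$ and carry $\Delta_n$ onto the two components of $f^{-1}(D)$.

Suppose $c_1\in h(W)$. Then $c_{j+1}=f^j(c_1)\in W$. By (3), $m$ divides $j+1$ and $c_{j+1}\in L$. Hence $c_1=h(c_{j+1})\in D$, so $f^{-1}(D)$ is connected and contains $0$. As $m$ divides $\ell+1$, this component of $f^{-(\ell+1)}(\Delta_0)$ is $\Delta_{(\ell+1)/m}$. It has the required form, with the identity as the branch. ∎

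## 4. The Local Connectivity of Unbranched Quadratic Julia Sets

Keep $k$ fixed. Let $\mathcal C_k$ consist of all copies of $L=L_k$ and all one-point subsets of $J$.

**Lemma 5.** *For every sufficiently small $r>0$ there is an $N$ such that $\mathcal C_k$ satisfies condition* **(b)** *of Theorem 2.*

**Proof.** For $x\in J\setminus P$, let $\rho_x=\frac12\operatorname{dist}(x,P\cup\partial V)$. Let $\mathcal U$ consist of the round disks $B(x,\rho_x)$ and the disks $h(\Delta_0)$, $h\in\bigcup_j\mathcal H_j$. By Lemma 3, $\mathcal U$ is an open cover of $J$. So there is a $\sigma>0$ such that every round disk of radius $\sigma$ centered on $J$ lies in a member of $\mathcal U$.

All members of $\mathcal C_k$ meet $J$, and by (4) all but finitely many have diameter less than $\sigma/2$. Each exception is a copy $h(L)$, and so is a compact subset of $h(\Delta_0)\in\mathcal U$. Therefore, if $r$ is small enough, every set $B(C,2r)$ with $C\in\mathcal C_k$ lies in a member of $\mathcal U$. Fix such an $r$.

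Let $\mu=\operatorname{mod}(W,\overline{\Delta_0})>0$. Choose $j_1\geq1$ such that $\epsilon_j(\mu)<r$ and $\epsilon_j(\log2)<r$ for all $j\ge j_1$. Then choose $n_1$ such that
$$h(\Delta_{n_1})\subset B(h(L),r) \tag{5}$$
for the finitely many $h\in\mathcal H_j$ with $j<j_1$. Put $N=j_1+n_1m$. Let $Y\subset V_N$ be connected, with $f^N(Y)$ contained in a member of $\mathcal U$.

Suppose this member is $B(x,\rho_x)$. Since $B(x,2\rho_x)\subset V\setminus P$, we have $Y\subset h(B(x,\rho_x))$ for a branch $h$ of $f^{-N}$ on $B(x,2\rho_x)$. By Lemma 1, $Y\subset B(h(x),r)$. Also $\{h(x)\}\in\mathcal C_k$, because $h(x)\in J$.

Suppose instead that this member is the image of $\Delta_0$ under a branch in $\mathcal H_i$. Then $Y\subset f^{-(N+i)}(\Delta_0)$. By Lemma 4, $Y\subset h(\Delta_n)$ with $h\in\mathcal H_j$ and $j+nm\ge N$. If $j\ge j_1$, then $h(\overline{\Delta_0})$ contains both $Y$ and $h(L)$, and has diameter less than $r$ by Lemma 1. If $j<j_1$, then $n>n_1$ and (5) applies. Either way, $Y\subset B(h(L),r)$. ∎

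**Theorem 3.** *If a quadratic-like map is infinitely renormalizable and unbranched, then its Julia set and its filled-in Julia set are locally connected.*

**Proof.** Let $\epsilon>0$. By Lemma 3, the family $\mathcal C_k$ satisfies (a) of Theorem 2 for some $k$. By Lemma 5, it satisfies (b) for some $r<\epsilon$ and some $N$. Now apply Theorem 2. ∎

Theorem 3 contains [JI1, Theorem 16]. That theorem assumes in addition the *a priori* complex bounds, that is, a lower bound for $\operatorname{mod}(V'\setminus U')$ along a sequence of renormalizations. We have not used this assumption, although we do not claim that omitting it enlarges the class of maps.

Definition 3 is verified in [JI1, Theorem 20] for the Feigenbaum polynomial, following Sullivan. It is verified in [JI1, Theorem 21] for a set of parameters dense in the boundary of the Mandelbrot set. Combining these two results, which we do not reprove, with Theorem 3 recovers Jiang's applications.

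**Corollary 1.** *The Julia set of the Feigenbaum polynomial is locally connected. So is the Julia set of $z^2+c$ for a set of infinitely renormalizable parameters $c$ that is dense in the boundary of the Mandelbrot set.*

**Remark 2.** Lemmas 4 and 5 concern a single renormalization. The independence of $\lambda$ from $k$ is used only in Lemma 3, to make the copies uniformly small. Some such hypothesis is necessary, in view of the examples of Douady and Hubbard described in [MI2].
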